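\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{An asymptotically optimal range for nontrivial\\ $d$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Linz showed that for $n>\left(1+\frac d2\right)(k-d+2)$, a largest nontrivial $d$-wise intersecting family of $k$-subsets of $[n]$ is one of two families proposed by Hilton and Milner. We prove the same conclusion for every $k>d$ as soon as $n\ge\left(1+\frac{e-1+o(1)}{d}\right)k$, where the $o(1)$ term tends to zero as $d\to\infty$. The constant $e-1$ is best possible. Below this threshold we find the maximum size asymptotically when $d$ and $k/d$ are large.
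\end{abstract}

\section{Introduction}

A family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ is \emph{$d$-wise $t$-intersecting} if any $d$ of its members, not necessarily distinct, have at least $t$ common elements. We omit $t$ when $t=1$. A $d$-wise intersecting family is \emph{nontrivial} if no element lies in all of its members.

This note concerns the largest nontrivial $d$-wise intersecting families in $\binom{[n]}{k}$. For $n<kd/(d-1)$ any $d$ sets of size $k$ intersect, so the problem starts at $n=kd/(d-1)$. For large $d$, we locate the point from which the classical constructions are optimal.

\subsection{Nontrivial intersecting families}

\begin{definition}
For $2\le d<k<n$, let
\begin{align*}
\cA(n,k,d)&:=\Big\{F\in\tbinom{[n]}{k}: |F\cap[d+1]|\ge d\Big\},\\
\cH(n,k,d)&:=\Big\{F\in\tbinom{[n]}{k}: [d-1]\subset F,\ F\cap[d,k+1]\ne\emptyset\Big\}\cup\Big\{[k+1]\setminus\{i\}: i\in[d-1]\Big\}.
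\end{align*}
\end{definition}

Hilton and Milner~\cite{HM} solved the case $d=2$, and conjectured that one of these families is optimal for every $d$ once $n$ is large. O'Neill and Verstra\"ete~\cite{OV} confirmed this, and conjectured that $n\ge kd/(d-1)$ is enough. Balogh and Linz~\cite{BL} disproved the latter conjecture and obtained a range that is linear in $k$.

\begin{theorem}[Balogh--Linz \cite{BL}]\label{thm:bl}
Let $2\le d<k$ and $n>\left(1+\frac d2\right)(k-d+2)$. Every nontrivial $d$-wise intersecting family $\cF\subseteq\binom{[n]}{k}$ satisfies
\begin{equation}\label{eq:main}
|\cF|\le\max\{|\cA(n,k,d)|,|\cH(n,k,d)|\},
\end{equation}
with equality only if $\cF$ is isomorphic to $\cA(n,k,d)$ or $\cH(n,k,d)$.
\end{theorem}

The other known exact results stop near $n=2k$ when $k$ is large compared with $d$. Following work of Brace and Daykin~\cite{BD} and of Frankl and Tokushige~\cite{FT} on nonuniform families, Tokushige~\cite{T1} proved \eqref{eq:main} for $d\ge8$, large $n$, and $k/n$ in a small neighborhood of $1/2$. He also treated $d=3$ for large $n$ and $k/n<1/2-\epsilon$ in~\cite{T3}.

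Very recently, Kupavskii and Shubin~\cite{KS} and Ma~\cite{Ma} proved the complete $r$-wise $t$-intersection theorem for $n\ge 2k-t-r+3$, and Ma extended it to $k\le(1/2+\eta)n$ for some $\eta=\eta(r,t)>0$. A nontrivial $d$-wise intersecting family is $r$-wise $(d-r+1)$-intersecting for $2\le r\le d$, so these theorems bear on our problem for $n\ge 2k-d+2$ and slightly below. Frankl and Wang~\cite{FW} single out the general problem as an important open one.

Our main result replaces the factor $1+d/2$ by one that tends to $1$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a $d_0$ such that the following holds. If $k>d\ge d_0$ and
\[n\ge\left(1+\frac{e-1+\epsilon}{d}\right)k,\]
then every nontrivial $d$-wise intersecting family $\cF\subseteq\binom{[n]}{k}$ satisfies \eqref{eq:main}, with equality only if $\cF$ is isomorphic to $\cA(n,k,d)$ or $\cH(n,k,d)$.
\end{theorem}

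No assumption is made on $k$ other than $k>d$. In particular, for large $d$ the conjecture of O'Neill and Verstra\"ete becomes true when $kd/(d-1)$ is replaced by $kd/(d-2)$. For $d<d_0$, the range $n\ge(1+d_0^2/d)k$ lies inside that of Theorem~\ref{thm:bl}, so we also get a statement for all $d$.

\begin{corollary}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:bl} holds whenever $2\le d<k$ and $n\ge(1+C/d)k$.
\end{corollary}

Our second theorem shows that $e-1$ cannot be replaced by a smaller constant, and describes what happens below the threshold.

\begin{theorem}\label{thm:asym}
Fix $c>1$. Suppose that $d\to\infty$, $k/d\to\infty$ and $n=\left(1+\frac{c+o(1)}{d}\right)k$. Then the maximum size of a nontrivial $d$-wise intersecting family in $\binom{[n]}{k}$ is
\[\left(\max\{1+c,\,e\}\,e^{-c}+o(1)\right)\binom nk,\]
while the right-hand side of \eqref{eq:main} is $\left((1+c)e^{-c}+o(1)\right)\binom nk$.
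\end{theorem}

These results do not settle the whole problem. Our proof gives no explicit value of $d_0$, so nothing new is obtained for a given small $d$. Below the threshold we do not determine the exact maximum.

The proof of Theorem~\ref{thm:main} has two parts. Frankl's shifting and random walk methods~\cite{F} handle the case in which $d(n-k)/n$ is large, and the case in which the family is close to $\cA(n,k,d)$. In the remaining case, linear programming duality reduces the problem to an inequality for sums of independent random variables, as Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} did for hypergraph matchings. The constant $e-1$ comes from an inequality of Dance~\cite{D}. We need a stability version of it, and a sharper form for a bounded number of summands.

\subsection{Organization of the paper}
Section~2 contains the counting arguments for shifted families, and Section~3 the probabilistic inequalities. They are combined in Section~4 to prove Theorem~\ref{thm:main}. In Section~5 we prove Theorem~\ref{thm:asym} and ask two questions.

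\section{Shifted families}

In Sections 2, 4 and 5 we write
\[m=n-k,\quad c=\frac{dm}{n},\quad D=d+1,\quad N=n-D,\quad b=m-1,\quad q=\frac bN,\quad p=1-q=\frac{k-d}{N}.\]
We assume $k>d$ and $c\ge1$. Then $m\ge2$ and $0<q<1$. Also $q\ge m/n$ because $mD\ge n$, and so $dq\ge c$.

Call $\cG\subseteq2^{[n]}$ \emph{admissible} if it is closed under taking subsets, contains all singletons, and has no $d$ members with union $[n]$. Let $\cG^{(m)}$ be the family of its $m$-element members. If $\cF\subseteq\binom{[n]}{k}$ is nontrivial $d$-wise intersecting, then the subsets of the complements of its members form an admissible family $\cG$ with $|\cG^{(m)}|=|\cF|$. The complements of the members of $\cA(n,k,d)$ form $\cC([D])$, where
\[\cC(T):=\Big\{G\in\tbinom{[n]}{m}:|G\cap T|\le1\Big\}.\]
Thus $|\cA(n,k,d)|=\binom Nm+D\binom Nb$.

For $i<j$, the shift $S_{ij}$ replaces each member $G$ with $G\cap\{i,j\}=\{i\}$ by $(G\setminus\{i\})\cup\{j\}$, unless the latter set is already a member. It is standard (see~\cite{F}) that shifts preserve admissibility and the number of members of each size, and that finitely many shifts lead to a \emph{shifted} family, that is, one fixed by all of them. A shifted admissible family is closed under deleting elements and moving elements to the right. The following lemma is a form of~\cite[Proposition 8.1]{F}.

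\begin{lemma}\label{lem:prefix}
Let $\cG$ be shifted and admissible. For any list $G_1,G_2,\dots$ of at most $d$ members of $\cG$, there is an $x\in[n]$ with $\sum_i|G_i\cap[x]|<x$.
\end{lemma}

\begin{proof}
Suppose not, and list the elements of the $G_i$, with multiplicity, as $e_1\le e_2\le\cdots$. Then $e_x\le x$ for all $x\in[n]$. Let $G_i'$ be the set of those $x\in[n]$ for which $e_x$ was taken from $G_i$. The sets $G'_i$ belong to $\cG$ and cover $[n]$, a contradiction.
\end{proof}

In the next lemma $N$ and $b$ are arbitrary integers with $b\ge0$.

\begin{lemma}\label{lem:walk}
Let $a\ge11$ and $t\ge0$ be integers with $(a-1)b\ge\frac53N$, and put $\beta=\frac{a}{a-1}$. Let $f(N,b,t)$ be the number of $b$-sets $H\subseteq[N+t]$ such that $x-a|H\cap[x]|\ge t$ for some $0\le x\le N+t$. Then $f(N,b,t)=0$ if $N<b$, and $f(N,b,t)\le\beta^t\binom Nb$ otherwise.
\end{lemma}

\begin{proof}
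A set $H$ as in the statement misses at least $t$ points of $[x]$, which proves the first claim. For the second we use induction on $b$ and then on $t$. The cases $b=0$ and $t=0$ are trivial. Otherwise, according to whether $1\in H$,
\[f(N,b,t)=f(N,b,t-1)+f(N-a,b-1,t+a-1),\]
and the pair $(N-a,b-1)$ again satisfies the hypothesis.

We may assume $N-a\ge b-1$, as otherwise the last term vanishes. Then $y=(a-1)b/N$ satisfies $\frac53\le y<b$, so $b\ge 2$, and
\[(a-1)\frac{\binom{N-a}{b-1}}{\binom Nb}\le y\left(1-\frac yb\right)^{b-1}\le\frac53\left(1-\frac5{3b}\right)^{b-1}\le\frac13.\]
The last inequality is checked directly for $b\le7$. For $b\ge8$ it follows from
$(b-1)\ln(1-\frac5{3b})\le-\frac53+\frac5{18b}+\frac{25}{18b^2}<-\ln5$.
Since $\beta^a\le1.1^{11}<3$, induction gives
\[f(N,b,t)\le\beta^{t-1}\left(1+\frac{\beta^a}{3(a-1)}\right)\binom Nb\le\beta^t\binom Nb.\qedhere\]
\end{proof}

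For the rest of this section, $\cG$ is a shifted admissible family with $\{d,d+1\}\in\cG$. We use two parameters of $\cG$.
\begin{itemize}
\item $s$ is the largest integer such that no $2$-subset of $[s]$ belongs to $\cG$. Thus $s\le d$ and $\{s,s+1\}\in\cG$.
\item $u$ is the largest integer in $[d]$ with $\{D-u,D\}\in\cG$.
\end{itemize}
For $0\le r\le d$, let
\[\cL_r=\Big\{H\in\tbinom{[D-r+1,\,n]}{b}:H\cup\{D-r\}\in\cG\Big\},\qquad g_r=|\cL_r|\Big/\binom Nb.\]
Classifying the members of $\cG^{(m)}$ by their least element gives
\begin{equation}\label{eq:sum}
|\cG^{(m)}|-|\cA(n,k,d)|\le\binom Nb\sum_{r=0}^d(g_r-1).
\end{equation}

Call $j\in[0,r]$ \emph{valid for $r$} if all members of $\cL_r$ lie in $[D-j+1,n]$. Both $r$ and $\min\{r,D-s\}$ are valid for $r$. If $r>u$ then $0$ is valid, since a member of $\cL_r$ meeting $[D]$ would force $\{D-r,D\}\in\cG$.

\begin{lemma}\label{lem:links}
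Let $j$ be valid for $r$.
\begin{itemize}
\item[(i)] We have $g_r\le p^{-j}$.
\item[(ii)] Let $a\ge11$ and $0\le v\le u$ be integers with $(a-1)q\ge\frac53$ and $a+v\le r$. Then $g_r\le\beta^{j+v}p^v$, where $\beta=\frac a{a-1}$.
\item[(iii)] If $r\ge2$ and $q\ge\frac12$, then $g_r\le2^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\binom{N+j}{b}\le p^{-j}\binom Nb$.

Let $H\in\cL_r$, and let $a\ge2$ and $0\le v\le u$ satisfy $a+v\le r$. Apply Lemma~\ref{lem:prefix} to $a$ copies of $H\cup\{D-r\}$, $v$ copies of $\{D-v,D\}$, and $d-a-v$ copies of $\{1\}$. The sum in that lemma is at least $d-r$ for every $x\ge1$, at least $d-v$ for $x\ge D-r$, and at least $d$ for $x\ge D-v$. So the resulting $x$ is at least $D$, and it satisfies $d+v+a|H\cap[x]|<x$. After relabelling $[D-j+1,n]$ as $[N+j]$, this says that
\begin{equation}\label{eq:hit}
x-a|H\cap[x]|\ge j+v\quad\text{for some }0\le x\le N+j.
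\end{equation}
Hence $|\cL_r|\le f(N-v,b,j+v)$. Now (ii) follows from Lemma~\ref{lem:walk}, since $\binom{N-v}{b}\le p^v\binom Nb$ when $N-v\ge b$.

For (iii), take $a=2$, $v=0$ and $j=r$ in \eqref{eq:hit}. As $2b\ge N$, the reflection principle gives $|\cL_r|\le\binom{N+r}{b+r}\le q^{-r}\binom Nb$.
\end{proof}

We can now show that the sum in \eqref{eq:sum} is negative in two cases.

\begin{lemma}\label{lem:large}
There is an absolute constant $C_1$ such that if $dq\ge C_1$ and $n\le\left(1+\frac d2\right)(k-d+2)$, then $|\cG^{(m)}|<|\cA(n,k,d)|$.
\end{lemma}

\begin{proof}
Put $a=\max\{11,1+\lceil3/q\rceil\}$, $h=\lceil8/q\rceil$ and $\beta=\frac a{a-1}$. Then\[a\le 11/q,\qquad a+h\le20/q,\qquad\beta p\le1-2q/3,\qquad\beta^2p\le1-q/3.\]
Lemma~\ref{lem:links} gives the following bounds.
\begin{itemize}
\item If $a\le r\le u$, then taking $j=r$ and $v=r-a$ gives $g_r\le\beta^a(\beta^2p)^{r-a}\le3e^{-q(r-a)/3}$.
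\item If $r>u$ or $r=0$, then $g_r\le1$. If moreover $r\ge a+h$, then $g_r\le(\beta p)^{\min\{u,h\}}$.
\item If $2\le r<a$, then $g_r\le p^{-r}\le e^{22}$ when $q\le\frac12$, and $g_r\le2^{10}$ when $q\ge\frac12$.
\item Finally $g_1\le1/p=N/(k-d)\le d/2+2$, by the bound on $n$.
\end{itemize}
So $g_r\le C_0:=e^{22}$ for all $r\ne1$, and $g_r\le\max\{\frac14,(\beta p)^u\}$ for all $r\ge a+h$. Therefore
\[\sum_{r=0}^d(g_r-1)\le\frac1p+C_0\min\Big\{u,\frac{20}q\Big\}-\Big(d-\frac{20}q\Big)\min\Big\{\frac34,\,1-(\beta p)^u\Big\}.\]

Suppose $p\ge\frac15$, and let $z=\min\{u,1/q\}\ge1$. The last minimum is at least $qz/3$, so the sum is at most $(5+20C_0)z-(dq-20)z/3$. If instead $p<\frac15$, then $\beta p<\frac14$, and the sum is at most $d/2+2+25C_0-\frac34(d-25)$. Both bounds are negative when $C_1$ is large, since $d\ge dq\ge C_1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\delta=10^{-5}/C_1$. If $d$ is sufficiently large, $e-1\le dq\le C_1$ and $D-s\le\delta/q$, then $|\cG^{(m)}|<|\cA(n,k,d)|$.
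\end{lemma}

\begin{proof}
Here $q\le C_1/d$ is small. Put $a=1+\lceil\frac5{3q}\rceil$, $\beta=\frac a{a-1}$ and $v=\min\{u,\lfloor\frac1{100q}\rfloor\}\ge1$. Then $\beta p\le1-2q/5$, so $1-(\beta p)^v\ge qv/3$. Also $\beta^{D-s}\le p^{-(D-s)}\le1+3\delta$. Since $e-1-\frac53-\frac1{100}>\frac1{25}$, there are at least $\frac1{25q}$ values of $r$ with $a+v\le r\le d$.

If $r>u$ or $r=0$, then Lemma~\ref{lem:links} with $j=0$ gives $g_r\le1$, and $g_r\le(\beta p)^v$ when $r\ge a+v$. If $1\le r\le u$, we take $j=\min\{r,D-s\}$ and get the same two bounds with $3\delta$ added. Finally $u\le d\le C_1/q$ implies $u\le200C_1v$. Hence
\[\sum_{r=0}^d(g_r-1)\le3\delta u-\frac1{25q}\cdot\frac{qv}3\le\Big(600C_1\delta-\frac1{75}\Big)v<0.\qedhere\]
\end{proof}

\section{Sums of independent random variables}

The notation in this section is independent of that in Section~2. All summands are independent and take values in $[0,1]$.

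\begin{theorem}[Dance \cite{D}]\label{thm:dance}
If $S=X_1+\dots+X_m$ has mean $c$, then $\PP(S\le1)\le\max\{1+c,e\}\,e^{-c}$.
\end{theorem}

For $c>e-1$ this bound is approached by sums of many Bernoulli variables. The next lemma shows that it is not approached when a positive part of the mean comes from small values.

\begin{lemma}\label{lem:stab}
Fix $c>e-1$ and $\delta>0$. Let $m\to\infty$, and let $S$ be the sum of $m$ copies of a random variable $X$, which may depend on $m$. If $m\E X\ge c-o(1)$ and $m\PP(X>\frac12)\le c-\delta+o(1)$, then $\limsup\PP(S\le1)<(1+c)e^{-c}$.
\end{lemma}

\begin{proof}
Scaling $X$ down, we may assume $m\E X\to c$. Then
\[m\E[X(1-X)]\ge\frac m2\big(\E X-\PP(X>\tfrac12)\big)\ge\frac\delta2-o(1).\]
Let $\kappa=\frac12\min\{1,c-e+1\}$ and fix a small $\tau>0$. Write $S=T+S'$, where $T$ is the sum of the first $\lfloor\tau m\rfloor$ summands. The mean $\nu$ of $S'$ tends to $(1-\tau)c$, so we may assume $\nu\ge e-1+\kappa$. We claim that
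\begin{equation}\label{eq:chord}
e^{\nu}\,\PP(S'\le1-\theta)\le1+(1-\theta)(\nu-\kappa\theta)\qquad(0\le\theta\le1).
\end{equation}

For $\theta=1$ this holds because $\PP(X=0)\le e^{-\E X}$. For $\theta<1$, let $\pi$ be the expected number of summands of $S'$ that exceed $1-\theta$. The probability that there are none is at most $e^{-\pi}$. Condition on this event and divide each summand by $1-\theta$. The new summands are independent, lie in $[0,1]$, and have total mean at least $L:=\max\{0,\nu-\pi\}/(1-\theta)$. Since $\pi\ge\nu-(1-\theta)L$, Theorem~\ref{thm:dance} bounds the left side of \eqref{eq:chord} by
\[e^{(1-\theta)L}\min\big\{1,\ \max\{1+L,e\}e^{-L}\big\}.\]
If $L\le e-1$, this is at most $e^{1-\theta}\le1+(1-\theta)(e-1)$. If $L\ge e-1$, then using $L\le\nu/(1-\theta)$ it is at most
\[(1+L)e^{-\theta L}\le1+\frac{(1-\theta)L}{1+\theta L}\le1+\frac{(1-\theta)\nu}{1+(\nu-1)\theta}\le1+(1-\theta)\big(\nu-(\nu-1)\theta\big).\]
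Both bounds imply \eqref{eq:chord}.

Now apply \eqref{eq:chord} with $\theta$ equal to $\Theta=\min\{T,1\}$, which is independent of $S'$. From $\Theta\ge T-\sum_{i<j}X_iX_j$, where the sum is over pairs of summands of $T$, we get $\E\Theta\ge\E T-(\E T)^2$. Also
\[\E[\Theta(1-\Theta)]\ge\E[T-T^2]\ge\lfloor\tau m\rfloor\,\E[X(1-X)]-(\E T)^2.\]
Since $\E T\to\tau c$, it follows that
\begin{align*}
\limsup\PP(S\le1)&\le e^{-(1-\tau)c}\Big(1+(1-\tau)c(1-\tau c)-\tfrac12\kappa\delta\tau+O(\tau^2)\Big)\\
&=(1+c)e^{-c}-\tfrac12\kappa\delta e^{-c}\tau+O(\tau^2).
\end{align*}
Taking $\tau$ small completes the proof.
\end{proof}

For a bounded number of summands we need the binomial bound in place of the Poisson one. If the means are unrestricted, the binomial bound fails for some $c>e-1$. A lower bound on each mean repairs this. The reduction to two-valued summands in the proof is a standard device for such problems; compare Hoeffding~\cite{H56} and Dance~\cite{D}.

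\begin{lemma}\label{lem:equal}
Let $0<\gamma<1$ and $c\ge e-1$. If $S=X_1+\dots+X_\ell$ has mean $c$ and $\E X_i\ge\gamma$ for all $i$, then
\[\PP(S\le1)\le(1-\gamma)^{c/\gamma}\Big(1+\frac c{1-\gamma}\Big).\]
Equality holds only if every $X_i$ is $\{0,1\}$-valued with mean $\gamma$.
\end{lemma}

\begin{proof}
Put $\lambda=-\frac1\gamma\ln(1-\gamma)$, $\Lambda=1+\frac c{1-\gamma}$ and $h(x)=(1-x)e^{\lambda x}$. We must show that $e^{\lambda c}\,\PP(S\le1)\le\Lambda$. The function $h$ is log-concave and $h(0)=h(\gamma)=1$, so $h\le1$ on $[\gamma,1]$. We first record three facts.

\smallskip
(a) \emph{We have $e^\lambda<\Lambda$.} Indeed,
$(1-\gamma)e^\lambda=e^{\lambda(1-\gamma)}\le e^{1-\gamma/2}<e-\gamma\le(1-\gamma)\Lambda$.
The strict inequality follows from convexity and $\sqrt e<e-1$.

\smallskip
(b) \emph{If $a,t,q\in[0,1]$, $a+t\le1$ and $a+tq\ge\gamma$, then $1-q\le e^{-\lambda tq}$.} This is trivial for $a=1$. Otherwise put $x=a+tq$. Log-concavity gives $h(a)\ge\min\{h(0),h(x)\}=h(x)$, so $1-q\le\frac{1-x}{1-a}\le e^{-\lambda(x-a)}$.

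\smallskip
(c) \emph{For $\gamma\le x\le1$ we have $xe^{\lambda x}\le\frac x{1-\gamma}h(x)+e^\lambda(1-h(x))$.} After division by $e^{\lambda x}$, this says that
\[\varphi(x):=e^{\lambda(1-x)}-(1-x)e^\lambda-\frac{x(x-\gamma)}{1-\gamma}\ge0.\]
As $\varphi$ vanishes at $0$, $\gamma$ and $1$, we have $\varphi(x)=\frac16\varphi'''(\xi)\,x(x-\gamma)(x-1)$ for some $\xi$. Since $\varphi'''<0$, the claim follows.

\smallskip
\emph{Reduction to two-valued summands.} We use induction on $\ell$; there is nothing to prove for $\ell=1$, since $c>1$. The law of $X_i$ is a mixture of laws with the same mean and at most two values. So, for the inequality and for the equality case, we may assume $X_i=a_i+t_iB_i$. Here $a_i,t_i\ge0$, $a_i+t_i\le1$, and $B_i$ is a Bernoulli variable with mean $q_i<1$. For a constant we take $t_i=q_i=0$.

If $a_i+t_i+a_j+t_j\le1$ for some $i\ne j$, we replace $X_i$ and $X_j$ by their sum, whose mean exceeds $\gamma$. Induction then gives strict inequality. So we may assume that $S\le1$ forces $\sum B_i\le1$. We may also assume that $a:=\sum a_i\le1$.

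Let $I=\{i:t_i\le1-a\}$ and $\mu=a+\sum_{i\in I}t_iq_i\le c$. The event $S\le1$ requires $B_i=0$ for all $i\notin I$. Applying (b) to these indices gives
\begin{equation}\label{eq:kill}
e^{\lambda c}\,\PP(S\le1)\le e^{\lambda\mu}\,\PP\Big(\sum_{i\in I}B_i\le1\Big).
\end{equation}
If $\mu\le1$, then (a) gives strict inequality. So let $\mu>1$. Then $I\ne\emptyset$ and $a<1$.

\smallskip
\emph{Removing the constant terms.} From now on all indices lie in $I$. Choose a probability vector $(\pi_i)$ with $a\pi_i\ge a_i$, and put $\gamma_i=a\pi_i+t_iq_i$. Then $\gamma\le\gamma_i<1$ and $\sum\gamma_i=\mu$. For $0\le y\le a$, define
\[q_i(y)=\frac{\gamma_i-y\pi_i}{1-y}\in[0,1),\qquad z_i=\frac{q_i(y)}{1-q_i(y)},\qquad Z=\sum_iz_i,\qquad P_0=\prod_i(1-q_i(y)).\]
Let $\Pi(y)=P_0(1+Z)$ be the probability of at most one success in independent trials with success probabilities $q_i(y)$. Since $q_i(a)=t_iq_i/(1-a)\le q_i$, the right side of \eqref{eq:kill} is at most $e^{\lambda\mu}\Pi(a)$.

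We have $q_i'(y)=(q_i(y)-\pi_i)/(1-y)$, and the partial derivative of $P_0(1+Z)$ with respect to the $i$th probability is $-P_0(1+z_i)(Z-z_i)$. Hence
\[(1-y)\Pi'(y)=P_0\Big(\sum_i\pi_i(1+z_i)(Z-z_i)-\sum_jz_j(Z-z_j)\Big).\]
Call $y$ \emph{concentrated} if $Z-z_j\le1$ for some $j$. If $y$ is not concentrated, then for every $i$,
\[\sum_jz_j(Z-z_j)>z_i(Z-z_i)+\sum_{j\ne i}z_j=(1+z_i)(Z-z_i),\]
and so $\Pi'(y)<0$.

\smallskip
\emph{Case 1: some $y\in[0,a]$ is concentrated.} Take the largest such $y$, so that $\Pi(a)\le\Pi(y)$, and let $Z-z_j\le1$. Put $Q=\sum q_i(y)$ and $\omega=\max\{1,\lambda(1-y)\}$. Note that $\mu=y+(1-y)Q$, so $Q>1$. By (b), applied to $y\pi_i+(1-y)q_i(y)=\gamma_i$, and by $1-x\le e^{-x}$, we have $1-q_i(y)\le e^{-\omega q_i(y)}$ for all $i$. Therefore
\[\Pi(y)=\big(1+(1-q_j(y))(Z-z_j)\big)\prod_{i\ne j}(1-q_i(y))\le e^{\omega(1-Q)}\le e^{\lambda(1-y)(1-Q)}=e^{\lambda(1-\mu)}.\]
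Thus $e^{\lambda\mu}\Pi(a)\le e^\lambda<\Lambda$.

\smallskip
\emph{Case 2: no $y\in[0,a]$ is concentrated.} Then $\Pi(a)\le\Pi(0)$. Put $\theta=\prod h(\gamma_i)\le1$. By (c) and the inequality $\sum_i(1-h(\gamma_i))\prod_{j\ne i}h(\gamma_j)\le1-\theta$,
\[e^{\lambda\mu}\Pi(0)=\theta+\sum_i\gamma_ie^{\lambda\gamma_i}\prod_{j\ne i}h(\gamma_j)\le\theta\Big(1+\frac\mu{1-\gamma}\Big)+(1-\theta)e^\lambda\le\Lambda.\]

Suppose that equality holds throughout. Then $a=0$ because $\Pi'<0$, so $I$ contains every index. By (a) we have $\theta=1$, so every $\gamma_i$ equals $\gamma$. Finally $q_i(0)=q_i$ for all $i$, so every $t_i$ equals $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We return to the notation of Section~2. The following lemma links admissible families to Section~3.

\begin{lemma}\label{lem:lp}
Fix $C\ge1$ and $0<\eta<\frac15$. Let $d$ be sufficiently large and $1\le c\le C$. Let $\cG$ be a shifted admissible family containing a $2$-set, and let $s$ be the largest integer such that no $2$-subset of $[s]$ belongs to $\cG$. Then there is a random variable $X$ with values in $[0,1]$ such that
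\[m\E X\ge(1-5\eta)c,\qquad\PP\big(X>\tfrac12\big)\le\frac sn,\qquad\frac{|\cG^{(m)}|}{\binom nm}\le\PP(X_1+\dots+X_m\le1)+2\eta,\]
where $X_1,\dots,X_m$ are independent copies of $X$.
\end{lemma}

\begin{proof}
Put $K=n/m$, so that $d/C\le K\le d$. Let $J\ge2C/\eta$ be a large constant depending only on $C$ and $\eta$, and let $L=\min\{n,\lceil JK\rceil\}$. Call an $m$-set $G$ \emph{regular} if $|G\cap[x]|\ge(1-\eta)x/K$ for all $L<x\le n$.

For regularity it suffices that $|G\cap[x]|\ge(1-\eta/2)x/K$ for every $x\le n$ of the form $\lceil(1+\eta/2)^iL\rceil$ with $i\ge0$. If $L<n$, then by the Chernoff bound for the hypergeometric distribution~\cite{H63}, the proportion of $m$-sets violating this is at most $\sum_{i\ge0}\exp(-\eta^2J(1+\eta/2)^i/8)$. So for $J$ large, at most $\eta\binom nm$ of the $m$-sets are not regular.

Choose integers $0=x_0<x_1<\dots<x_T=n$, including $L$, such that consecutive ones up to $L$ differ by at most $\eta K$ and none lies strictly between $L$ and $n$. We can take $T$ bounded in terms of $C$ and $\eta$. Let $\cE\subseteq\cG$ consist of $\{1\}$, $\{s,s+1\}$ and the regular members of $\cG^{(m)}$. Consider the linear program
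\[\text{minimize }\sum_{G\in\cE}y_G\quad\text{subject to}\quad y_G\ge0,\quad\sum_{G\in\cE}y_G|G\cap[x_i]|\ge x_i\quad(1\le i\le T).\]
It is feasible because $\{1\}\in\cE$. We claim that its value exceeds $(1-5\eta)d$.

Suppose not, and take an optimal solution with at most $T$ nonzero variables. Form a list with $\lceil y_G\rceil$ copies of each $G\in\cE$ and $\lceil\eta K\rceil$ further copies of $\{1\}$. For every $x\le L$, the sum of $|G\cap[x]|$ over the list is at least $x$.

If $L<n$, then $m>J$. The constraint at $x_T=n$ then shows that the regular $m$-sets have total weight at least $(n-2d)/m\ge(1-\eta)K$. In this case add $\lceil3\eta K\rceil$ copies of one of them to the list. For every $x>L$, the sum is now at least $(1+2\eta)(1-\eta)x\ge x$. The list has at most $(1-5\eta)d+4\eta K+T+2\le d$ entries, contradicting Lemma~\ref{lem:prefix}.

By duality there are $\lambda_1,\dots,\lambda_T\ge0$ such that the function $w(v)=\sum_{i:\,x_i\ge v}\lambda_i$ satisfies
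\[\sum_{v\in[n]}w(v)>(1-5\eta)d\qquad\text{and}\qquad\sum_{v\in G}w(v)\le1\quad\text{for all }G\in\cE.\]
As $w$ is nonincreasing, we have $w\le1$ everywhere and $w\le\frac12$ on $[s+1,n]$. Let $X$ be the value of $w$ at a uniformly random point of $[n]$. The first two assertions follow.

Diaconis and Freedman~\cite{DF} showed that for an urn of $n$ balls in $T$ colors, the color sequences of $m$ draws with and without replacement are at total variation distance at most $2Tm/n$. Since $w$ takes at most $T$ values and $2Tm/n=2T/K\le\eta$, the proportion of $m$-sets of weight at most $1$ is at most $\PP(X_1+\dots+X_m\le1)+\eta$. Adding the sets that are not regular gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:bl} we may assume $n\le\left(1+\frac d2\right)(k-d+2)$. For large $d$, the hypothesis on $n$ gives $c\ge e-1+\epsilon/2$. We first prove the following claim.

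\smallskip
\emph{If $d$ is large, every shifted admissible $\cG$ with $\{d,d+1\}\in\cG$ has $|\cG^{(m)}|<|\cA(n,k,d)|$.}
\smallskip

Suppose there is a sequence of counterexamples with $d\to\infty$. By Lemma~\ref{lem:large} we have $c\le dq<C_1$. By Lemma~\ref{lem:local} we have $s<D-\delta/q\le D-\delta d/C_1$. Pass to a subsequence on which $c\to c_0>e-1$ and $m$ is either constant or tends to infinity. Lemma~\ref{lem:lp}, with $\eta\to0$ slowly enough, gives random variables $X$ with
\[m\E X\ge c_0-o(1),\qquad m\PP\big(X>\tfrac12\big)\le c_0\Big(1-\frac\delta{C_1}\Big)+o(1),\]
and
\begin{equation}\label{eq:contra}
\PP(X_1+\dots+X_m\le1)\ge|\cC([D])|\Big/\binom nm-o(1).
\end{equation}

Suppose $m\to\infty$. Then $m/n\to0$ and $D/n\to0$, so the number of points of a random $m$-set in $[D]$ is asymptotically Poisson with mean $c_0$. The right side of \eqref{eq:contra} tends to $(1+c_0)e^{-c_0}$, contradicting Lemma~\ref{lem:stab}.

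Suppose $m$ is constant. Then $\gamma:=c_0/m=\lim d/n$ is less than $1$, because $n-D=b/q\ge d/C_1$. The right side of \eqref{eq:contra} tends to $(1-\gamma)^m\big(1+\frac{c_0}{1-\gamma}\big)$. Let $Y$ be a subsequential weak limit of the variables $X$. By the portmanteau theorem, $\E Y\ge\gamma$, $\PP(Y>\frac12)<\gamma$, and independent copies of $Y$ satisfy
\[\PP(Y_1+\dots+Y_m\le1)\ge(1-\gamma)^m\Big(1+\frac{c_0}{1-\gamma}\Big).\]
These properties persist when $Y$ is scaled down to have mean $\gamma$. Lemma~\ref{lem:equal} then gives $\PP(Y=1)=\gamma$, a contradiction. This proves the claim.

\smallskip
Now let $\cF$ be nontrivial $d$-wise intersecting with $|\cF|\ge|\cA(n,k,d)|$, and shift the associated admissible family to a shifted family $\cG$. By the claim $\{d,d+1\}\notin\cG$, so no $2$-subset of $[D]$ lies in $\cG$. Hence $\cG^{(m)}=\cC([D])$ and $|\cF|=|\cA(n,k,d)|$.

It remains to undo the shifts. This step is a special case of~\cite[Lemma 3.2]{Ma}, and we include the short argument. Let $\cE\subseteq\binom{[n]}{m}$ have no $d$ members with union $[n]$, and suppose that $S_{ij}(\cE)=\cC(T)\ne\cE$ with $|T|=D$. We show that $\cE=\cC(T')$, where $T'=(T\setminus\{i\})\cup\{j\}$.

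Some set outside $\cC(T)$ was moved into it, so $i\in T$ and $j\notin T$. Put $U=[n]\setminus(T\cup\{j\})$, so that $|U|=N-1\ge b$. For each $w\in T\setminus\{i\}$ and each $(m-2)$-set $Y\subseteq U$, the family $\cE$ contains exactly one of $Y\cup\{w,i\}$ and $Y\cup\{w,j\}$. On all other $m$-sets, $\cE$ agrees with both $\cC(T)$ and $\cC(T')$. So if $i$ is always chosen, then $\cE=\cC(T')$.

Otherwise both choices occur. They then occur for two different points $w$ and $w'$, and the two corresponding members of $\cE$ cover $i,j,w,w'$. Each of the other $d-2$ points of $T$ forms a member of $\cE$ with any $b$-subset of $U$. Since $(d-2)b=(d-2)qN\ge N$, we obtain $d$ members covering $[n]$, a contradiction. Undoing the shifts one at a time shows that $\cF$ is isomorphic to $\cA(n,k,d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}

The lower bound uses one of the families constructed by Tokushige~\cite{T2}. Let $\ell=\lceil(dm-k)/(m-1)\rceil$, so that $1\le\ell\le d$, and define
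\[\cB(n,k,d):=\Big\{F\in\tbinom{[n]}{k}:[\ell]\subset F\Big\}\cup\Big\{[k+1]\setminus\{i\}:i\in[\ell]\Big\}.\]
No element lies in all members of $\cB(n,k,d)$. If $d$ members had empty intersection, they would include all $\ell$ sets of the second kind, whose intersection is $[\ell+1,k+1]$. The other $d-\ell$ members miss at most $(d-\ell)m$ of these points, and $(d-\ell)m<k+1-\ell$ by the choice of $\ell$. So $\cB(n,k,d)$ is nontrivial $d$-wise intersecting.

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Here $c$ denotes the constant in the statement. We have $m\to\infty$, $m/n\to0$ and $dm/n\to c$. The upper bound follows from Lemma~\ref{lem:lp} and Theorem~\ref{thm:dance} on letting $\eta\to0$.

As in Section~4, $|\cA(n,k,d)|/\binom nk\to(1+c)e^{-c}$. Also
\[|\cH(n,k,d)|\le\binom{n-d+1}{m}+d-1=(e^{-c}+o(1))\binom nk.\]
Finally $\ell m/n\to c-1$, so $|\cB(n,k,d)|=\binom{n-\ell}{m}+\ell=(e^{1-c}+o(1))\binom nk$.
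\end{proof}

Some lower bound on $d$ is needed for the range $n\ge kd/(d-2)$. For $d=5$, Tokushige's family
\[\Big\{F\in\tbinom{[n]}{k}:[3]\subset F,\ |F\cap[4,k+1]|>\tfrac{k-2}2\Big\}\cup\Big\{[k+1]\setminus\{i\}:i\in[3]\Big\}\]
has density tending to $0.52^3>0.14$ as $n\to\infty$ with $k/n\to0.52$. The densities of $\cA(n,k,5)$ and $\cH(n,k,5)$ have limits below $0.13$.

\begin{question}
What is the least $d_0$ such that \eqref{eq:main} holds for all $k>d\ge d_0$ and $n\ge kd/(d-2)$?
\end{question}

The constant $e-1$ is optimal as a constant valid for all $k$, but it may be possible to lower it when $m=n-k$ is fixed. In that case, as $d\to\infty$ with $dm/n\to c\in(1,m)$, the density of $\cB(n,k,d)$ tends to $\big(\frac{m-c}{m-1}\big)^m$. By Lemma~\ref{lem:lp}, a positive answer to the following question would determine the maximum asymptotically for every fixed $m$ as well.

\begin{question}
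Let $X_1,\dots,X_m$ be independent and identically distributed in $[0,1]$ with mean $c/m$, where $1<c<m$. Is it true that
\[\PP(X_1+\dots+X_m\le1)\le\max\left\{\Big(1-\frac cm\Big)^m+c\Big(1-\frac cm\Big)^{m-1},\ \Big(\frac{m-c}{m-1}\Big)^m\right\}?\]
\end{question}

Lemma~\ref{lem:equal} answers this affirmatively for $c\ge e-1$.

\end{document}
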